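\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\U{\mathcal{U}}
\renewcommand\L{\mathcal{L}}
\newcommand\J{\mathcal{J}}
\newcommand\T{\mathcal{T}}
\newcommand\qv{\langle M\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Burkholder-Davis-Gundy Inequalities for Arbitrary Tails\\ and their Sharp Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which pairs of laws occur as the laws of the maximum $M^*$ and of the quadratic variation
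$\qv$ of a continuous martingale. We answer this, with no assumption on the laws, up to a dilation
arbitrarily close to $1$ and a bounded factor in probability: the possible pairs of quantile sequences
are the upper envelopes of the solutions of two explicit difference inequalities. The answer is the same
in every Hilbert space and for Haar series. As a consequence we decide, for every pair of increasing
functions $F$ and $G$, whether $\E[F(M^*/C)]\le A\,\E[G(\qv)]$ or the reverse BDG inequality holds, and
we give a formula for the sharp constant $C$. We also find the sharp constant in the upper inequality
for martingales with jumps, under a convexity condition on $G$.
\end{abstract}

\section{Introduction}

Our point of departure is the Burkholder-Davis-Gundy inequality for moderate functions
\cite{BuGu70}, \cite{Da70}, \cite{Bu73}:

\begin{theorem}\label{thm:bdg}
Let $F$ be continuous and increasing, with $F(0)=0$ and $\sup_{x>0}F(2x)/F(x)<\infty$. There is a
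constant $A$ such that every real continuous local martingale $M$ with $M_0=0$ satisfies
\begin{equation}\label{eq:bdg}
A^{-1}\,\E\big[F(\qv^{1/2})\big]\le \E[F(M^*)]\le A\,\E\big[F(\qv^{1/2})\big].
\end{equation}
\end{theorem}

Here $M^*=\sup_t|M_t|$, and $\qv=\qv_\infty$ is the total quadratic variation. Before
Section~\ref{sec:jumps}, a \emph{martingale} is a continuous local martingale with values in a real
separable Hilbert space, with $M_0=0$ and $\qv<\infty$ almost surely.

Work on \eqref{eq:bdg} has gone in two directions. One is the search for best constants when $F(x)=x^p$.
Schachermayer and Stebegg \cite{ScSt18} related the left inequality, for $p<2$, to an
integro-differential equation and obtained numerically the value $1.27267\dots$ for $p=1$. As
$p\to\infty$ the best constants between the $L^p$-norms behave like $2\sqrt p/\pi$ and $2\sqrt p$; see
\cite{Da76}, \cite{CaKr91}. The other direction leaves the class of moderate functions, so that two
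different functions are needed. Inequalities of this kind are due to Jacka and Yor \cite{JaYo93}.
Related estimates for tails and rearrangements are in \cite{BaKu86}, \cite{Ba88}, \cite{JoSc88},
\cite{KaSz91}.

Each of these results is a constraint linking the law of $M^*$ to the law of $\qv$. The question behind
them is to find \emph{all} such constraints. For the maximum and the terminal value the answer is
classical \cite{BlDu63}, \cite{KeRo90}. For the quadratic variation it is known that, given its law, the
mean of the one-sided maximum is maximized by a barrier \cite{BEES18}, but we know of no description of
the possible pairs of laws. This paper gives one.

We encode the law of a finite random variable $X\ge0$ by the quantiles
\[
q_n(X)=\inf\{x\ge0:\ \P[X>x]\le e^{-n}\},\qquad n\in\Z .
\]
A \emph{quantile sequence} is a finite, non-decreasing sequence on $\Z$ which vanishes for $n\le0$. A
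\emph{profile} is a pair $(x,r)$ of quantile sequences such that, for all $n$,
\begin{equation}\label{eq:profile}
(x_n-x_{n-1})^2\le 2\,(r_n-r_{n-1}),\qquad r_n-r_{n-1}\le\frac{8}{\pi^2}\,x_n^2 .
\end{equation}
An \emph{envelope} is a pair $(\sup_i x^i,\sup_i r^i)$ of finite sequences formed from a non-empty family
of profiles $(x^i,r^i)$. Two sequences $u,u'$ are \emph{$(\Lambda,K)$-close} if
$u_n\le\Lambda u'_{n+K}$ and $u'_n\le\Lambda u_{n+K}$ for all $n$. For the quantiles of $X$ and $X'$ this
gives $\P[X>\Lambda x]\le e^{K+1}\,\P[X'>x]$ for all $x\geq 0$, and the same with $X$ and $X'$ exchanged.

\begin{theorem}\label{thm:laws}
For every $\Lambda>1$ there is an integer $K$, depending only on $\Lambda$, with the following
properties.
\begin{enumerate}[(i)]
\item For every martingale $M$ there is an envelope $(m,a)$ such that $q(M^*)$ is $(\Lambda,K)$-close to
$m$ and $q(\qv)$ is $(\Lambda,K)$-close to $a$.
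\item For every envelope $(m,a)$ there is a real martingale $M$ for which the same holds.
\end{enumerate}
\end{theorem}

The inequalities \eqref{eq:profile} say what a factor $e^{-1}$ in probability can buy. In a time $t$ it
buys a displacement $\sqrt{2t}$. In an interval $[-x,x]$ it buys a stay of duration $8x^2/\pi^2$. At the
stated precision, these two effects account for every relation between the two laws.

Since $\Lambda$ is arbitrarily close to $1$, the theorem yields exact constants. For a non-decreasing
sequence $u:\Z\to[0,\infty]$ put
\begin{equation}\label{eq:transforms}
\U u(n)=\sup_r\sum_{j\le n}\sqrt{2(r_j-r_{j-1})},\qquad
\L u(n)=\frac8{\pi^2}\sum_{j\le n}u_j^2 .
\end{equation}
The supremum is over finite non-decreasing sequences $r\le u$ which vanish for all sufficiently negative
indices. For a quantile sequence it is attained at the greatest convex minorant of $u$ on
$\{0,\dots,n\}$ (Lemma~\ref{lem:minorant}).

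\begin{theorem}\label{thm:const}
Let $F,G:[0,\infty)\to[0,\infty)$ be arbitrary non-decreasing functions with $F(0)=G(0)=0$, and put
$f_n=\sup\{x:F(x)\le e^n\}$ and $g_n=\sup\{t:G(t)\le e^n\}$. Let $\widehat C_{\rm up}$ and
$\widehat C_{\rm low}$ be the infima of those $C>0$ for which there is $A<\infty$ such that
\[
\E[F(M^*/C)]\le A\,\E[G(\qv)],\qquad\text{respectively}\qquad \E[G(\qv/C)]\le A\,\E[F(M^*)],
\]
for all martingales $M$. Then, with $\inf\emptyset=\infty$ and $0/0=\infty/\infty=0$,
\begin{equation}\label{eq:const}
\widehat C_{\rm up}=\inf_{k\ge0}\,\sup_{n\in\Z}\frac{\U g(n)}{f_{n+k}},\qquad
\widehat C_{\rm low}=\inf_{k\ge0}\,\sup_{n\in\Z}\frac{\L f(n)}{g_{n+k}} .
\end{equation}
The constants do not change if only real martingales are admitted.
\end{theorem}

For instance, if $G(t)=\exp(t^\alpha)$ and $F(x)=\exp(x^{2\alpha/(1+\alpha)})$ on $(0,\infty)$, then
$\widehat C_{\rm up}$ equals $2\sqrt{2\alpha}/(1+\alpha)$ for $\alpha\le1$ and $\sqrt2$ for $\alpha\ge1$.
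We stress that the factor $A$ is not optimized. For moderate $F$ and $G(t)=F(\sqrt t)$ both constants in
\eqref{eq:const} vanish, which is Theorem~\ref{thm:bdg}. In particular we do not determine the best $A$
for a fixed power, which is the subject of \cite{ScSt18}.

Section~\ref{sec:profiles} contains the deterministic facts on envelopes. The two halves of
Theorem~\ref{thm:laws} are proved in Sections~\ref{sec:nec} and~\ref{sec:suff}. In
Section~\ref{sec:const} we derive optimal tail bounds and Theorem~\ref{thm:const}.
Section~\ref{sec:point} shows, by a pointwise inequality, that $\widehat C_{\rm up}$ is attained for a
natural class of functions. Section~\ref{sec:jumps} treats Haar series, for which nothing changes, and
general martingales with jumps, for which $\U$ must be replaced by another transform.

\section{Profiles and their Envelopes}\label{sec:profiles}

We write $\Delta u_n=u_n-u_{n-1}$ and $c=8/\pi^2$, so that $\frac12<c<1$. The definition of $q_n(X)$
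makes sense for real $n$. If $\zeta$ is a standard exponential variable, then $q_\zeta(X)$ has the law of
$X$. Hence $\P[X>q_n(X)]\le e^{-n}\le\P[X\ge q_n(X)]$ for $n\ge0$, and for non-decreasing $\Phi$ with
$\Phi(0)=0$
\begin{equation}\label{eq:sum}
\frac12\sum_{n\ge1}e^{-n}\Phi(q_n(X))\le\E[\Phi(X)]\le2\sum_{n\ge1}e^{-n}\Phi(q_n(X)).
\end{equation}

Either component of a profile can be prescribed.

\begin{lemma}\label{lem:complete}
\begin{enumerate}[(i)]
\item If $x$ is a quantile sequence and $r_n=\frac12\sum_{j\le n}(\Delta x_j)^2$, then $(x,r)$ is a
profile.
\item If $r$ is a quantile sequence and $x_n=\max_{j\le n}\sqrt{\Delta r_j/c}$, then $(x,r)$ is a profile.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\Delta r_n\le x_n^2/2\le cx_n^2$. In (ii), if $\Delta x_n>0$, then
$(\Delta x_n)^2\le x_n^2=\Delta r_n/c\le2\Delta r_n$. The other two inequalities hold by definition.
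\end{proof}

Given quantile sequences $m$ and $a$, we denote by $(\bar x,\bar r)$ the envelope of all profiles with
$x\le m$ and $r\le a$. The next lemma gives a linear certificate for the fact that a height $z$ cannot be
reached by such a profile.

\begin{lemma}\label{lem:dual}
Let $\Lambda\ge1$, $N\ge1$ and $\sqrt\Lambda\,\bar x_N<z\le m_N$. There are weights
$0\le w_1\le\dots\le w_N$ and $v_1\ge\dots\ge v_N>0$ such that
\begin{equation}\label{eq:dual}
\sum_{j=1}^N\big(w_j\Delta y_j-v_j\Delta\rho_j\big)>\Lambda\sum_{j=1}^N\frac{w_j^2}{2v_j}
\end{equation}
for all real $(y_j,\rho_j)_{j=0}^N$ with $y_0=\rho_0=0$ and
\begin{equation}\label{eq:D}
y_j\le m_j\quad(j<N),\qquad y_N\ge z,\qquad \rho_j\le a_j\quad(j\le N).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal D\subset\R^{2N}$ be the set defined by \eqref{eq:D}. Let $\mathcal C$ be the set on which
$(\Delta y_j)_+^2\le2\Lambda\Delta\rho_j$ for all $j$. Both sets are non-empty, closed and convex.

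They are disjoint. Indeed, for a common point put $x_j=\Lambda^{-1/2}\min(z,\max_{i\le j}y_i)$, constant
for $j\geq N$, and define $r$ by Lemma~\ref{lem:complete}(i). Then $x\le m$. Moreover
$\Delta x_j\le\Lambda^{-1/2}(\Delta y_j)_+$ gives $r_j\le\rho_j\le a_j$ for $j\le N$, so that $r\le a$.
Hence $z=\sqrt\Lambda\,x_N\le\sqrt\Lambda\,\bar x_N$, a contradiction.

A direction of recession of $\mathcal C$ has $y$ non-increasing and $\rho$ non-decreasing. One of
$\mathcal D$ has $y_N\ge0$ and $\rho\le0$. So the two sets have no common direction of recession, and they
can be strongly separated \cite[Corollary 11.4.1]{Ro70}. That is, for some real $w_j,v_j$ the left side
$\ell$ of \eqref{eq:dual} satisfies $\sup_{\mathcal C}\ell<\inf_{\mathcal D}\ell$.

As $\ell$ is bounded below on $\mathcal D$, summation by parts shows that $w$ is non-decreasing and $v$
is non-increasing. As $\ell$ is bounded above on $\mathcal C$, we have $w_j,v_j\ge0$, and $v_j>0$ whenever
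$w_j>0$. If $w$ vanished identically we would have $\inf_{\mathcal D}\ell\le0\le\sup_{\mathcal C}\ell$.
Thus $w_N>0$ and $v_N>0$. Finally, $\sup_{\mathcal C}\ell$ is the right side of \eqref{eq:dual}.
\end{proof}

This gives a description of the envelopes which does not refer to profiles.

\begin{proposition}\label{prop:intrinsic}
A pair $(m,a)$ of quantile sequences is an envelope if and only if $\Delta a_n\le c\,m_n^2$ for all $n$
and
\begin{equation}\label{eq:intrinsic}
\sum_{j=1}^N w_j\Delta m_j\le\sum_{j=1}^N\Big(v_j\Delta a_j+\frac{w_j^2}{2v_j}\Big)
\end{equation}
for all $N$ and all $0\le w_1\le\dots\le w_N$, $v_1\ge\dots\ge v_N>0$.
\end{proposition}

\begin{proof}
Let $(m,a)$ be an envelope and $(x,r)$ one of its profiles. Then
$r_n\le r_{n-1}+cx_n^2\le a_{n-1}+cm_n^2$, which gives the first condition. Next,
$w_j\Delta x_j\le v_j\Delta r_j+w_j^2/(2v_j)$. Summation by parts yields
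$\sum v_j\Delta r_j\le\sum v_j\Delta a_j$ and $\sum w_j\Delta x_j\ge\sum w_j\Delta m_j-w_N(m_N-x_N)$.
Letting $x_N$ approach $m_N$ we obtain \eqref{eq:intrinsic}.

Conversely, the first condition and Lemma~\ref{lem:complete}(ii) give $\bar r=a$. If $\bar x_N<m_N$, then
Lemma~\ref{lem:dual} with $\Lambda=1$, $z=m_N$ and $(y,\rho)=(m,a)$ contradicts \eqref{eq:intrinsic}.
\end{proof}

\section{The Quantiles of a Martingale}\label{sec:nec}

Fix $\Lambda>1$ and a martingale $M$. Put $m=q(M^*)$ and $a=q(\qv)$, and let $(\bar x,\bar r)$ be as in
the previous section. Since $\bar x\le m$ and $\bar r\le a$, Theorem~\ref{thm:laws}(i) follows from the
next statement.

\begin{proposition}\label{prop:nec}
There is $K=K(\Lambda)$ such that $m_n\le\Lambda\bar x_{n+K}$ and $a_n\le\Lambda\bar r_{n+K}$ for all $n$.
\end{proposition}

Kallenberg and Sztencel \cite{KaSz91} proved that for every local martingale in a separable Hilbert space
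there is, on an extended probability space, one in $\R^2$ with the same norm process and the same
quadratic variation process. We may therefore assume that $M$ takes values in $\R^2$. Values at time
$\infty$ are understood as limits. The proposition is a consequence of the following two lemmas, with any
$K$ such that $e^K\ge A$.

\begin{lemma}\label{lem:travel}
There is $A=A(\Lambda)$ such that $\P[M^*>\Lambda\bar x_N]\le Ae^{-N}$ for all $N\ge1$.
\end{lemma}

\begin{proof}
Choose finitely many unit vectors $\nu$, depending only on $\Lambda$, such that
$|y|\le\sqrt\Lambda\max_\nu y\cdot\nu$ on $\R^2$. Fix one of them and put $Y=M\cdot\nu$. For
$z>\sqrt\Lambda\,\bar x_N$ let $T=\inf\{t:Y_t\ge z\}$. It suffices to prove
\begin{equation}\label{eq:goal}
\P[T<\infty]\le\Big(2+\frac2{\Lambda-1}\Big)e^{-N}.
\end{equation}
This is clear if $z>m_N$. So let $z\le m_N$ and take the weights of Lemma~\ref{lem:dual}.

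Put $\sigma_0=0$ and
\[
\sigma_j=\inf\{t:\ |M_t|>m_j\ \text{ or }\ \qv_t>a_j\},\qquad j\ge1 .
\]
These stopping times increase with $j$, and $\P[\sigma_j<\infty]\le2e^{-j}$. Let $\tau_j=\sigma_j\wedge T$,
$y_j=Y_{\tau_j}$ and $\rho_j=\qv_{\tau_j}$. On the event $\Omega_0=\{T<\infty,\ \sigma_N=\infty\}$ the
conditions \eqref{eq:D} hold, and hence so does \eqref{eq:dual}.

Put $\theta_j=w_j^2/(2v_j)$. Put $\lambda_j=2v_j/w_j$ if $w_j>0$, and $\lambda_j=0$ otherwise. Finally let
\[
\xi_j=\lambda_j\Delta y_j-\tfrac12\lambda_j^2\Delta\rho_j .
\]
Then $\theta_j\xi_j\ge w_j\Delta y_j-v_j\Delta\rho_j$, with equality if $w_j>0$. With $\theta_0=0$,
inequality \eqref{eq:dual} therefore gives
\[
0<\sum_{j=1}^N\theta_j(\xi_j-\Lambda)
=\sum_{k=0}^{N-1}(\theta_{k+1}-\theta_k)\sum_{j=k+1}^N(\xi_j-\Lambda)\qquad\text{on }\Omega_0 .
\]
The sequence $\theta$ is non-decreasing. Thus $\Omega_0$ is covered by the events
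\[
\Omega_k'=\Big\{\sum_{j=k+1}^N\xi_j>\Lambda(N-k)\Big\},\qquad 0\le k<N .
\]

Let $\lambda$ be the process which equals $\lambda_j$ on $(\tau_{j-1},\tau_j]$ and vanishes after
$\tau_N$. Since $d\langle Y\rangle\le d\qv$, the process
$\exp(\int\lambda\,dY-\frac12\int\lambda^2\,d\qv)$ is a positive supermartingale. So the conditional
probability of $\Omega_k'$, given the past up to $\tau_k$, is at most $e^{-\Lambda(N-k)}$. On $\Omega_k'$
we have $\tau_k<\tau_N$, and hence $\sigma_k<T$. The event $\{\sigma_k<T\}$ is determined at time $\tau_k$
and has probability at most $2e^{-k}$. It follows that
\[
\P[\Omega_0]\le\sum_{k=0}^{N-1}2e^{-k}e^{-\Lambda(N-k)}\le\frac{2}{\Lambda-1}\,e^{-N}.
\]
Adding $\P[\sigma_N<\infty]$ we obtain \eqref{eq:goal}.
\end{proof}

The second lemma is the good-$\lambda$ argument of Burkholder and Gundy, in the rearranged form of
\cite{BaKu86} and with the exponent of Chung's small ball estimate \cite{Ch48}.

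\begin{lemma}\label{lem:confine}
There is $A=A(\Lambda)$ such that $\P[\qv>\Lambda\bar r_N]\le Ae^{-N}$ for all $N\ge1$.
\end{lemma}

\begin{proof}
Choose an integer $L\geq1$ with $e^{-\sqrt\Lambda L}\le\frac12e^{-L}\cos(\frac\pi2\Lambda^{-1/4})$. We
claim that, for $t,\mu\ge0$,
\begin{equation}\label{eq:goodlambda}
\P[\qv>t+\Lambda cL\mu^2]\le\P[M^*>\mu]+\tfrac12e^{-L}\,\P[\qv>t].
\end{equation}
For $\mu=0$ this is trivial. For $\mu>0$ put $\omega=\pi/(2\Lambda^{1/4}\mu)$. We have
$\sin u\ge u\cos u$ on $[0,\pi/2]$, so the Hessian of $\cos(\omega|y|)$ is at most
$-\omega^2\cos(\omega|y|)$ times the identity for $|y|\le\mu$. Consider the process
\[
\cos(\omega|M_s|)\exp\big(\tfrac12\omega^2(\qv_s-t)\big),
\]
started when $\qv_s$ exceeds $t$, provided that $|M|\le\mu$ at that time, and stopped when $|M|$ exceeds
$\mu$. It is a positive supermartingale with initial value at most $1$. On the event
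$\{\qv>t+\Lambda cL\mu^2,\ M^*\le\mu\}$ its limit is at least
$\cos(\omega\mu)e^{\sqrt\Lambda L}\ge2e^L$. This proves \eqref{eq:goodlambda}.

Define a non-decreasing sequence by $R_0=0$ and $R_l=\min(a_{lL},\,R_{l-1}+\Lambda cLm_{lL}^2)$. By
\eqref{eq:goodlambda} and induction, $\P[\qv>R_l]\le2e^{-lL}$. Let $r$ be the quantile sequence with
$r_{(l+1)L}=R_l/\Lambda$ for $l\ge0$, linear in between. For $lL<n\le(l+1)L$ we have
\[
r_n\le R_l\le a_n,\qquad \Delta r_n\le cm_{lL}^2\le cm_n^2 .
\]
Lemma~\ref{lem:complete}(ii) completes $r$ to a profile with $x\le m$. Thus $\bar r\ge r$, and the lemma
holds with $A=2e^{2L}$.
\end{proof}

\section{A Martingale with Prescribed Quantiles}\label{sec:suff}

Let $B$ be a standard Brownian motion and $B^*_t=\sup_{s\le t}|B_s|$. We allow stopping times to use an
independent sequence of uniform random variables. The next statement gives Theorem~\ref{thm:laws}(ii),
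with $M$ the Brownian motion stopped at $\tau$.

\begin{proposition}\label{prop:suff}
For $\Lambda>1$ there is an integer $L$ such that every envelope $(m,a)$ admits a finite stopping time
$\tau$ with
\[
q_n(B^*_\tau)\le m_{n+L},\qquad q_n(\tau)\le a_{n+L},\qquad
m_n\le\Lambda q_{n+L}(B^*_\tau),\qquad a_n\le\Lambda q_{n+L}(\tau)
\]
for all $n$.
\end{proposition}

\begin{proof}
Fix $\vartheta\in(1/\Lambda,1)$ and let $c_0$ be the constant of Lemma~\ref{lem:stay}. The probability
$p_L$ that $B$ leaves $(-1,1)$ through the point $1$ by time $\Lambda/(2L)$ is at least
$\P[B_1\ge\sqrt{2L/\Lambda}]=e^{-L/\Lambda+o(L)}$. Hence we can choose $L$ with
\begin{equation}\label{eq:L}
p_L>e^{-\vartheta L},\qquad c_0e^{-L/\Lambda}>e^{-L},\qquad
\sum_{i\ge1}e^{-(1-\vartheta)Li}\le\frac12 .
\end{equation}
We describe strategies which proceed in rounds and stop at the end of the first lost round.

\emph{The travelling strategies.} For $i\ge1$ choose a profile $(x,r)\le(m,a)$ with
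$x_{iL}\ge m_{iL}/\sqrt\Lambda$. Strategy $i$ has at most $i$ rounds. Put
$d_l=(x_{lL}-x_{(l-1)L})/\sqrt\Lambda$. Round $l$ starts at the point $x_{(l-1)L}/\sqrt\Lambda$. It ends
when $B$ has moved by $\pm d_l$ or when the time $\Lambda d_l^2/(2L)$ has elapsed. To win it, $B$ must have
moved by $+d_l$, which has probability $p_L$, or $1$ if $d_l=0$. We require in addition that an
independent coin comes up, chosen so that the round is won with probability exactly $e^{-\vartheta L}$.

Up to the end of round $l$ we have $|B|\le x_{lL}\le m_{lL}$. By Cauchy-Schwarz, the time used is at most
$\frac12\sum_{j\le lL}(\Delta x_j)^2\le r_{lL}\le a_{lL}$. If all $i$ rounds are won, then $B$ has reached
a point not below $m_{iL}/\Lambda$.

\emph{The waiting strategy.} Round $l\geq1$ is scheduled to last $(a_{lL}-a_{(l-1)L})/\Lambda$. By
Proposition~\ref{prop:intrinsic} this is at most $cLm_{lL}^2/\Lambda$. The round is lost at once if $|B|$
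reaches $m_{lL}$. It is also lost if $|B|>m_{lL}/2$ at its end. A round of length zero is not lost on these
grounds. Every round starts with $|B|\le m_{lL}/2$. By scaling, Lemma~\ref{lem:stay} and \eqref{eq:L}, it
is won with conditional probability greater than $e^{-L}$. With an independent coin we reduce this
probability to exactly $e^{-L}$. Again $|B|\le m_{lL}$ up to the end of round $l$, and the time used is at
most $a_{lL}$. If $l$ rounds are won, the time used is $a_{lL}/\Lambda$.

\emph{The mixture.} We play the waiting strategy with probability $\frac12$ and travelling strategy $i$
with probability $e^{-(1-\vartheta)Li}$. With the remaining probability we stop at time $0$. Call the
resulting stopping time $\tau$. For $l\ge1$ we have
\[
\P[B^*_\tau\ge m_{lL}/\Lambda]\ge e^{-lL},\qquad \P[\tau\ge a_{lL}/\Lambda]\ge\tfrac12e^{-lL}.
\]
On the other hand, $B^*_\tau>m_{lL}$ or $\tau>a_{lL}$ is possible only if round $l+1$ is played. This has
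probability at most
\[
\tfrac12e^{-lL}+\sum_{i>l}e^{-(1-\vartheta)Li}e^{-\vartheta Ll}\le e^{-lL}.
\]
Hence $q_{lL}(B^*_\tau)\le m_{lL}\le\Lambda q_{lL+1}(B^*_\tau)$, and likewise for $\tau$ and $a$. Given
$n\ge1$, apply this with $n\le lL<n+L$. For $n\le0$ there is nothing to prove.
\end{proof}

\section{Identifying the Sharp Constants}\label{sec:const}

In this section $(X,Y,\T)$ stands for either of the triples $(M^*,\qv,\U)$ and $(\qv,M^*,\L)$. We first
find the heaviest tail that $X$ can have when the tail of $Y$ is given. One martingale is extremal at all
levels at once.

\begin{corollary}\label{cor:tails}
For $\Lambda>1$ there is $K$ such that the following holds for every quantile sequence $u$.
\begin{enumerate}[(i)]
\item If $q(Y)\le u$, then $q_n(X)\le\Lambda\,\T u(n+K)$ for all $n$.
\item There is a real martingale with $q(Y)\le u$ and $\T u(n)\le\Lambda\,q_{n+K}(X)$ for all $n$.
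\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:profile} every profile satisfies $x\le\U r$ and $r\le\L x$. So (i) follows from
Proposition~\ref{prop:nec}.

For (ii) take $L$ from Proposition~\ref{prop:suff}. If $\T=\U$, we apply that proposition to the envelope
of all profiles with $r_n\le u_{n-L}$. By Lemma~\ref{lem:complete}(i) its first component is
$\U u(n-L)$, which is finite by Cauchy-Schwarz. If $\T=\L$, we apply it to
$(u_{n-L},\L u(n-L))$, which is a profile by Lemma~\ref{lem:complete}(ii). In both cases $K=2L$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
We write both inequalities as
\begin{equation}\label{eq:generic}
\E[\Phi(X/C)]\le A\,\E[\Psi(Y)],
\end{equation}
and we let $\phi_n$ and $\psi_n$ be the sequences which belong to $\Phi$ and $\Psi$. We have to compare
\eqref{eq:generic} with the condition
\begin{equation}\label{eq:cond}
\T\psi(n)\le C\phi_{n+k}\qquad\text{for some $k$ and all }n\in\Z .
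\end{equation}
Fix $\Lambda>1$ and an integer $L\geq2$ with $L/(L-1)\le\Lambda$. Let $K$ be as in
Corollary~\ref{cor:tails}. As $\Lambda$ is arbitrary, it suffices to show that each of \eqref{eq:generic}
and \eqref{eq:cond} implies the other with $\Lambda^4C$ in place of $C$.

Assume \eqref{eq:cond}. For a martingale $M$ put $u=q(Y)$ and
\[
H_N=\sum_{i\ge0}e^{i(L-1)}\Psi(u_{N-iL}).
\]
If $n$ is an integer with $H_N\le e^n$, then $u_{N-iL}\le\psi_{n-i(L-1)}$ for all $i\ge0$. By
Corollary~\ref{cor:tails}(i) and Lemma~\ref{lem:rescale},
\[
q_{N-K}(X)\le\Lambda\,\T u(N)\le\Lambda^2\,\T\psi(n+L)\le\Lambda^2C\phi_{n+L+k}.
\]
Hence $\Phi(q_{N-K}(X)/(\Lambda^4C))\le e^{n+L+k}$. Taking the infimum over $n$, we can replace the right
side by $e^{L+k+1}H_N$. Now
\[
\sum_Ne^{-N}H_N=\sum_{i\ge0}e^{-i}\sum_je^{-j}\Psi(u_j),
\]
and \eqref{eq:sum} gives \eqref{eq:generic} with the constant $\Lambda^4C$.

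Conversely, assume \eqref{eq:generic} for real martingales. Fix $n\in\Z$ and $R>0$. Put
$u_j=\min(\psi_j/\Lambda,R)$ for $j>-R$, and $u_j=0$ otherwise. Then $\Psi(u_j)\le e^j$. Choose an integer
$N\ge\max(1,n+R)$. Define a quantile sequence $u'$ by $u'_j=u_n$ for $j\ge N$ and
\[
u'_j=u_{n-iL}\qquad\text{for}\quad N-i(L-1)\le j<N-(i-1)(L-1),\quad i\ge1 .
\]
Take the martingale which Corollary~\ref{cor:tails}(ii) provides for $u'$. By \eqref{eq:sum},
\[
\E[\Psi(Y)]\le2\sum_je^{-j}\Psi(u'_j)\le4\sum_{i\ge0}e^{-N+i(L-1)}e^{n-iL}\le8e^{n-N}.
\]
By Lemma~\ref{lem:rescale} we have $\T u(n)\le\Lambda\,\T u'(N+L)\le\Lambda^2q_{N+L+K}(X)$. Therefore
\[
\Phi\Big(\frac{\T u(n)}{\Lambda^2C}\Big)\le e^{N+L+K}\,\E[\Phi(X/C)]\le8Ae^{n+L+K}\le e^{n+k},
\]
where $k$ depends only on $A$ and $\Lambda$. So $\T u(n)\le\Lambda^2C\phi_{n+k}$. As $R\to\infty$, the left
side increases to $\T(\psi/\Lambda)(n)\ge\Lambda^{-2}\,\T\psi(n)$. This is \eqref{eq:cond} with
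$\Lambda^4C$.
\end{proof}

\begin{remark}
We evaluate the formulas in some cases, using Lemma~\ref{lem:minorant}.
\begin{enumerate}[(a)]
\item If $F(2x)\le e^kF(x)$, then $f_{n+k}\ge2f_n$. With $G(t)=F(\sqrt t)$ we get
$\U g(n)\le2\sqrt2\,kf_n$ and $\L f(n)\le2kg_n$. Both constants in \eqref{eq:const} are therefore $0$.
\item Let $G(t)=\exp(t^\alpha)$ for $t>0$, so that $g_n=n_+^{1/\alpha}$. For $\alpha\le1$ this sequence is
convex, and $\U g(n)\sim\frac{2\sqrt{2\alpha}}{1+\alpha}\,n^{(1+\alpha)/(2\alpha)}$. For $\alpha\ge1$ the
minorant is a chord, and $\U g(n)=\sqrt2\,n^{(1+\alpha)/(2\alpha)}$ for $n\geq0$. This gives the values in
the introduction.
\item For $F(x)=\exp(x^\beta)$ and $G(t)=\exp(t^{\beta/(2+\beta)})$ on $(0,\infty)$ we find
$\widehat C_{\rm low}=\frac{8\beta}{\pi^2(2+\beta)}$.
\item Let $\P[\qv>t]\le\exp(-\log^2t)$ for $t\geq1$. With $u_n=e^{\sqrt n}$ we have
$\U u(n)\sim4n^{1/4}e^{\sqrt n/2}$. Hence $\P[M^*>C\sqrt{t\log t}\,]=O(\exp(-\log^2t))$ for every $C>4$,
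and this can fail for every $C<4$. The usual bound $\P[M^*>x]\le\P[\qv>t]+2e^{-x^2/2t}$ for real
martingales requires $x$ of the larger order $\sqrt t\,\log t$.
\end{enumerate}
\end{remark}

\begin{remark}
Theorem~\ref{thm:laws} contains more than the two bounds of Corollary~\ref{cor:tails}. Let $a_n=1$ for
$n\ge1$. Let $m_n=\sqrt{2n_i}$ for $n_i\le n<n_{i+1}$, where $n_1=1$ and $n_{i+1}/n_i\to\infty$. Then
$m\le\U a$ and $a\le\L m$. But $(m,a)$ is not close to any envelope, since an envelope with bounded second
component has bounded increments in its first component.
\end{remark}

\section{A pointwise inequality at the critical constant}\label{sec:point}

Theorem~\ref{thm:const} does not say whether the infimum $\widehat C_{\rm up}$ is attained. We show that it
is attained, with an absolute factor $A$, for functions which lie between the linear and the exponential
ones. As in \cite{BeSi15} and \cite{ScSt18}, the inequality holds almost surely, up to a stochastic
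integral.

Let $G$ be convex, of class $C^2$ on $(0,\infty)$, with $G(0)=G(0+)=0$, $G'>0$ and $\log G$ concave. Put
\[
\theta=\sqrt{2G'/G},\qquad\gamma(t)=\int_0^t\theta(s)\,ds ,
\]
and assume that $\gamma$ is finite. Convexity gives $\theta(t)\ge\sqrt{2/t}$, so $\gamma$ maps $[0,\infty)$
onto itself. Define $F$ by $F(\gamma(t))=G(t)$.

\begin{theorem}
For every $\eta>0$ there is a predictable process $H$ such that, almost surely,
\begin{equation}\label{eq:point}
F(B^*_t)\le4\sqrt e\;G(t+\eta)+\int_0^tH\,dB\qquad\text{for all }t\ge0 .
\end{equation}
Consequently $\E[F(M^*)]\le4\sqrt e\;\E[G(\qv)]$ for all real martingales. If $tG'(t)/G(t)\to\infty$ as
$t\to\infty$, then $\widehat C_{\rm up}=1$.
\end{theorem}

For $G(t)=t^{p/2}$ with $p\ge2$ we have $\gamma(t)=2\sqrt{pt}$, the rate of \cite{CaKr91}. For
$G(t)=e^{t/2}-1$ we have $\gamma(t)=t+O(1)$, and we obtain a maximal form of the passage from Novikov's
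condition to Kazamaki's.

\begin{proof}
Let $h(w)=1+(w-1)e^w$ for $w\geq0$, and put
\[
V(t,x)=G(t)\,h(w),\qquad w=\theta(t)\,(|x|-\gamma(t))_+ .
\]
Since $h(0)=h'(0)=0$, the function $V$ is $C^1$ for $t>0$, with locally Lipschitz derivative $V_x$. We have
$h-2h'+h''=1$, $h'\ge0$ and $\theta'\le0$. So, for $|x|>\gamma(t)$,
\[
V_t+\tfrac12V_{xx}=G'\,(h-2h'+h'')+G\,\theta'\,(|x|-\gamma)\,h'\le G' .
\]
For $|x|<\gamma(t)$ the left side vanishes. By It\^o's formula,
\begin{equation}\label{eq:V}
V(t+\eta,B_t)\le G(t+\eta)+\int_0^tV_x(s+\eta,B_s)\,ds_B ,
\end{equation}
where $ds_B$ stands for $dB_s$.

The derivative of $\log F$ at $\gamma(t)$ is $\theta(t)/2$. Thus $\log F$ is concave, and
$F(|x|)\le G(t)e^{w/2}$. Moreover
\[
e^{w/2}\le\sqrt e+\frac{h(w)-1}{2\sqrt e},\qquad w\geq0,
\]
because the difference of the two sides decreases on $[0,1]$, vanishes at $1$ and increases afterwards.
With \eqref{eq:V} we get
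\[
F(|B_t|)\le\sqrt e\;G(t+\eta)+\frac1{2\sqrt e}\int_0^tV_x(s+\eta,B_s)\,dB_s .
\]

The derivative of $\sqrt F$ at $\gamma(t)$ is $\sqrt{G'(t)/8}$, so $\sqrt F$ is convex. Hence
$Z=\sqrt{F(|B|)}$ is the sum of $\int(\sqrt F)'(|B|)\operatorname{sgn}(B)\,dB$ and a non-decreasing
process. Its running maximum satisfies the pathwise Doob inequality
$(Z^*_t)^2\le4Z_t^2-4\int_0^tZ^*\,dZ$; see \cite{ABPST13}. This proves \eqref{eq:point} with
\[
H_s=\frac2{\sqrt e}\,V_x(s+\eta,B_s)-4Z^*_s\,(\sqrt F)'(|B_s|)\operatorname{sgn}(B_s).
\]
Up to a bounded stopping time the integral in \eqref{eq:point} is bounded below, and so it has
non-positive mean. Letting $\eta\to0$, and then using monotone convergence and a time change, we obtain the
inequality in expectation. In particular $\widehat C_{\rm up}\le1$.

Finally put $g(s)=G^{-1}(e^s)$ and $f(s)=\gamma(g(s))$ for real $s$. Then $f'=\sqrt{2g'}$, and Jensen's
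inequality gives $\U g(n)\ge f(n)$. Since $\gamma(t)\ge t\theta(t)$, we have $f'/f\le g'/g$. If
$tG'/G\to\infty$, then $g'/g\to0$, so $f(n+k)/f(n)\to1$ for every $k$. By \eqref{eq:const},
$\widehat C_{\rm up}\ge1$.
\end{proof}

\section{Relation to martingales with jumps}\label{sec:jumps}

For $p=1$ the best constant in the left inequality of \eqref{eq:bdg} changes when jumps are allowed
\cite{Bu02}, \cite{ScSt18}. For the tails, symmetric jumps make no difference, while general jumps do.

A \emph{Haar martingale} is a sequence $M_n=\sum_{k\le n}\alpha_k\varepsilon_k$, where the $\varepsilon_k$
are independent symmetric signs and $\alpha_k$ is a real function of
$\varepsilon_1,\dots,\varepsilon_{k-1}$. We put $\qv_n=\sum_{k\le n}\alpha_k^2$ and assume $\qv<\infty$
almost surely.

\begin{proposition}
Theorems~\ref{thm:laws} and~\ref{thm:const} remain true for the class of Haar martingales.
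\end{proposition}

\begin{proof}
It suffices to adapt Propositions~\ref{prop:nec} and~\ref{prop:suff}. Let $\kappa_\mu$ be the first $n$
with $|M_n|+|\alpha_{n+1}|>\mu$. The next step leaves $[-\mu,\mu]$ with conditional probability at least
$\frac12$, so $\P[\kappa_\mu<\infty]\le2\,\P[M^*>\mu]$.

In Lemma~\ref{lem:travel} take $\nu=\pm1$. For $j\geq1$ let $\sigma_j$ be the minimum of $\kappa_{m_j}$ and
the first $n$ with $\qv_{n+1}>a_j$. Then $\P[\sigma_j<\infty]\le3e^{-j}$, and \eqref{eq:D} holds on
$\Omega_0$. The exponential process is still a supermartingale, because $\cosh u\le e^{u^2/2}$.

In Lemma~\ref{lem:confine} start the cosine process at the first $n$ with $\qv_{n+1}>t$, provided that this
is not later than $\kappa_\mu$, and stop it at $\kappa_\mu$. It is a supermartingale, because
$\cos(y+u)+\cos(y-u)=2\cos y\cos u$ and $\cos u\le e^{-u^2/2}$ for $|u|\le\pi/2$. So
\eqref{eq:goodlambda} holds with $2\,\P[M^*>\mu]$ as its first term. This only doubles $A$.

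In Proposition~\ref{prop:suff} the coins and the choice of strategy are simulated by almost surely finitely
many steps with $\alpha_k=0$. In each round we replace $B$ by a simple random walk, whose step size is
chosen at the start of the round, and we measure time by $\qv$. In a travelling round the step divides
$d_l$, and no step is taken which would exceed the time allowed. In a waiting round the square of the step
divides the length of the round, and the round is lost when $|M|$ comes within one step of $m_{lL}$. The
first two inequalities in \eqref{eq:L} are strict. By Donsker's theorem, the winning probabilities exceed
the required values if the step is small enough. The rest of the proof is unchanged.
\end{proof}

Now let $M$ be any real c\`adl\`ag local martingale with $M_0=0$, and put $S=[M]_\infty^{1/2}$. The transform
which replaces $\U$ is
\[
\J u(n)=\sum_{j\le n}u_j .
\]
It is the analogue for general functions of Burkholder's sharp constant $p$ in
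$\|M^*\|_p\le p\|S\|_p$, $p\ge2$ \cite{Bu91}. Transforms of this type appear, with unspecified constants,
in \cite{JSWZ23}.

\begin{theorem}
Let $F,G,f,g$ be as in Theorem~\ref{thm:const}. Assume that $G\not\equiv0$ and that $G^{1/p}$ is convex for
some $p>1$. Then the infimum of those $C$ for which there is $A<\infty$ with
$\E[F(M^*/C)]\le A\,\E[G(S)]$ for all such $M$ equals
\[
\inf_{k\ge0}\,\sup_{n\in\Z}\frac{\J g(n)}{f_{n+k}} .
\]
\end{theorem}

\begin{proof}
We supply the two halves of Corollary~\ref{cor:tails} for the triple $(M^*,S,\J)$. The proof of
Theorem~\ref{thm:const} then applies without change.

For the second half, let $u$ be a quantile sequence and $\zeta$ a standard exponential variable. The
process
\[
M_t=\int_0^{t\wedge\zeta}u_{\lceil s\rceil}\,ds-u_{\lceil\zeta\rceil}\mathbf 1_{\{t\ge\zeta\}}
\]
is a martingale with $S=u_{\lceil\zeta\rceil}$. Hence $q(S)\le u$ and $\P[M^*\ge\J u(n)]\ge e^{-n}$ for
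$n\geq0$.

For the first half we may assume $\E[G(S)]<\infty$, so that $\E[S]<\infty$. In place of $q(S)$ we use the
quantile sequence $u_n=\int_n^\infty q_t(S)e^{n-t}\,dt$, $n\ge1$. It satisfies
\[
\P[S>u_n]\le e^{-n},\qquad \E[(S-u_n)_+]\le e^{-n}u_n .
\]
Jensen's inequality for $G^{1/p}$ and Hardy's inequality in $L^p$ give
$\sum_ne^{-n}G(u_n)\le A_p\,\E[G(S)]$. This takes over the role of \eqref{eq:sum}. It remains to prove
\begin{equation}\label{eq:jumptail}
q_n(M^*)\le\Lambda^2\,\J u(n+K)\qquad\text{with }K=K(\Lambda).
\end{equation}

Choose $\beta\ge\frac12$ such that $\log(1+s)\ge s-\beta s^2$ for $|s|\le1/\Lambda$. Choose an integer
$L\geq1$ with $4e^{\beta+1-\Lambda L}\le e^{-L}$. Fix $x\ge0$ and $y>0$, and put $b=(\Lambda^2L-1)y$ and
$\lambda=1/(\Lambda y)$. Let $\sigma=\inf\{t:|M_t|>x\}$. On $\{\sigma<\infty\}$ let $W$ be one of the two
processes $\pm(M_{\sigma+\cdot}-M_\sigma)$. Let $Z$ be the stochastic exponential of $\lambda W$, and let
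$T$ be the first time at which $W>b$ or $[W]>y^2$.

Before $T$ we have $0<Z\le e^{\lambda b}$. If $T<\infty$, then
\[
Z_T=Z_{T-}\big(1+\lambda(W_T-W_{T-})\big)\ge-e^{\lambda b}\,(S-y)_+/y .
\]
So $Z$, stopped at $T$, is bounded below by an integrable variable, and it is a supermartingale. On the
event $\{S\le y,\ \sup W>b\}$ we have $T<\infty$ and $Z_T\ge e^{\lambda b-\beta}$. This event therefore has
probability at most
\[
e^{\beta-\lambda b}\,\P[M^*>x]+e^\beta\,\E[(S-y)_+]/y .
\]
If $S\le y$, then $|M_\sigma|\le x+y$. If in addition $M^*>x+\Lambda^2Ly$, then $\sup W>b$ for one of the
two signs. Since $\lambda b\ge\Lambda L-1$, we conclude that
\[
\P[M^*>x+\Lambda^2Ly]\le\tfrac12e^{-L}\,\P[M^*>x]+\P[S>y]+2e^\beta\,\E[(S-y)_+]/y .
\]
Choose an integer $k$ with $(1+2e^\beta)e^{-k}\le\frac12$, and apply this successively with $y=u_{lL+k}$,
$l\geq1$. These numbers are positive unless $M=0$. By induction,
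\[
\P\Big[M^*>\Lambda^2L\sum_{i=1}^lu_{iL+k}\Big]\le e^{-lL}.
\]
This gives \eqref{eq:jumptail} with $K=2L+k$.
\end{proof}

We do not know the sharp transform for the lower inequality in the presence of general jumps.

\appendix

\section{Two Properties of the Transforms}

\begin{lemma}\label{lem:minorant}
Let $u$ be a quantile sequence, and let $\check u$ be its greatest convex minorant on $\{0,\dots,n\}$. Then
$\U u(n)=\sum_{j=1}^n\sqrt{2\Delta\check u_j}$.
\end{lemma}

\begin{proof}
The sequence $\check u$, continued as a constant, is admissible in \eqref{eq:transforms}. Let $r$ be any
admissible sequence, and let $j_0$ be the last index in $\{0,\dots,n\}$ at which $\check u$ vanishes. Then
$u_{j_0}=0$, so $r_{j_0}=0$. For $j_0<j\le n$ put $v_j=(2\Delta\check u_j)^{-1/2}$, and put $v_{n+1}=0$. By
concavity of the square root,
\[
\sum_{j=1}^n\big(\sqrt{2\Delta r_j}-\sqrt{2\Delta\check u_j}\,\big)
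\le\sum_{j=j_0+1}^nv_j(\Delta r_j-\Delta\check u_j)
=\sum_{j=j_0+1}^n(v_j-v_{j+1})(r_j-\check u_j).
\]
The sequence $v$ is non-increasing, and $v_j>v_{j+1}$ only where $\check u_j=u_j\ge r_j$. So the last sum
is non-positive.
\end{proof}

\begin{lemma}\label{lem:rescale}
Let $\T$ be one of $\U$, $\L$, $\J$, and let $L\ge2$. Let $u,u':\Z\to[0,\infty]$ be non-decreasing, with
$u_{N-iL}\le u'_{n-i(L-1)}$ for all $i\ge0$. Then
\[
\T u(N)\le\frac L{L-1}\,\T u'(n+L).
\]
\end{lemma}

\begin{proof}
For $i\ge0$ let $I_i$ be the block of $L$ integers ending at $N-iL$. Let $I'_i$ be the block of $L-1$
integers which follows $n-i(L-1)$. Every value of $u$ on $I_i$ is at most every value of $u'$ on $I'_i$.
This settles the cases $\L$ and $\J$.

For $\U$, let $r$ be admissible for $u$ and put $R_i=r_{N-iL}$. Let $r'$ increase linearly from $R_{i+1}$ to
$R_i$ along $I'_i$, and let it be constant after $I_0'$. Then $r'$ is admissible for $u'$. The block $I'_i$
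contributes $\sqrt{2(L-1)(R_i-R_{i+1})}$ to the sum for $r'$. By Cauchy-Schwarz, the block $I_i$ contributes
at most $\sqrt{2L(R_i-R_{i+1})}$ to the sum for $r$.
\end{proof}

\section{An Estimate for Brownian Motion in an Interval}

\begin{lemma}\label{lem:stay}
There is $c_0>0$ such that, for all $|y|\le\frac12$ and $t\ge0$,
\[
\P\Big[\sup_{s\le t}|y+B_s|<1,\ |y+B_t|\le\tfrac12\Big]\ge c_0\,e^{-\pi^2t/8}.
\]
\end{lemma}

\begin{proof}
On $[-1,1]$ we have
\[
\cos\tfrac{\pi x}2+\cos\tfrac{3\pi x}2=2\cos(\pi x)\cos\tfrac{\pi x}2\le2\cdot\mathbf 1_{\{|x|\le1/2\}} .
\]
The two summands are Dirichlet eigenfunctions of $-\frac12\partial_x^2$, with eigenvalues $\pi^2/8$ and
$9\pi^2/8$. So the probability is at least $\frac12e^{-\pi^2t/8}(\cos\frac\pi4-e^{-\pi^2t})$, which suffices
for $t\ge1$. For $t\le1$ we may assume $y\ge0$. The event then contains $\{B^*_t<\frac12,\ B_t\le0\}$, whose
probability is at least $\frac12\P[B^*_1<\frac12]$.
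\end{proof}

\end{document}
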